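\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newtheorem{Def}{Definition}
\theoremstyle{definition}
\newtheorem{Ex}{Example}

\newcommand{\re}{\mathbb R}
\newcommand{\C}{\mathscr C}
\newcommand{\A}{\mathscr A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title{Operators that preserve or reverse the order of convex functions up to additive constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By theorems of Artstein-Avidan and Milman in $\re^n$, and of Iusem, Reem and Svaiter in Banach spaces, every order automorphism of the class of lower semicontinuous proper convex functions is an affine change of variable, combined with a positive factor and an affine summand. We consider surjective operators which preserve and reflect each inequality only up to an additive constant, and this constant may depend arbitrarily on the two functions being compared. In every Hausdorff locally convex space of dimension at least two, such an operator agrees with a single exact order isomorphism, up to a bounded error at each function. This is false in dimension one. When the constants are uniform, we obtain in all dimensions a uniform error bound with optimal coefficients. The Fenchel conjugation is characterized in the same way.
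\end{abstract}

\section{Introduction}\label{s1}

Let $\C(X)$ be the class of lower semicontinuous proper convex functions on a space $X$, ordered pointwise. S.~Artstein-Avidan and V.~Milman discovered in \cite{AM} that this order determines the affine structure of $X=\re^n$. If an operator $T$ maps $\C(X)$ onto itself, and $f\le g$ is equivalent to $T(f)\le T(g)$, then $T$ has the form
\begin{equation}\label{std}
U(f)(y)=\tau f(Ey+c)+\langle w,y\rangle+\beta ,
\end{equation}
with $\tau>0$ and $E$ linear and invertible. Equivalently, the Fenchel conjugation is the only order reversing isomorphism, up to operators of this form. A.~N.~Iusem, D.~Reem and B.~F.~Svaiter \cite[Theorems 1 and 2]{IRS} proved both statements in arbitrary Banach spaces.

Related characterizations are known for:
\begin{itemize}
\item[i)] convex functions on convex subsets of $\re^n$ (see \cite{AFM}),
\item[ii)] order reversing maps of $\C(X)$ onto itself, which exist for a Banach space $X$ exactly when it is reflexive and isomorphic to its dual (see \cite{CL}),
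\item[iii)] convex functions on Hausdorff locally convex spaces (see \cite{AG}) and on their convex subsets (a result of Leung, for which we follow the account in \cite{AG}).
\end{itemize}
In these results the order is preserved or reversed exactly. Approximate versions were studied in \cite{AMs}, in particular for convex bodies, and by Florentin and Segal \cite{FS} for nonnegative convex functions on $\re^n$. In \cite{FS}, which is the closest work to ours in this direction, inequalities are preserved up to one multiplicative constant, valid for all pairs of functions.

Here we allow additive errors, and we ask for no uniformity at all. Write $f\preceq g$ if $f\le g+C$ for some real number $C$, and $f\approx g$ if $f\preceq g\preceq f$. Thus $f\approx g$ means that $f$ and $g$ have the same domain, and that their difference is bounded on it. We assume only that $T:\C(X)\to\C(Y)$ is onto and satisfies
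\begin{equation}\label{rough}
f\le g\ \Longrightarrow\ T(f)\preceq T(g),\qquad\qquad T(f)\le T(g)\ \Longrightarrow\ f\preceq g .
\end{equation}
We do not assume that $T$ is one-to-one, or even that $T(f+1)\preceq T(f)$. For Hausdorff locally convex spaces $X,Y$ we prove the following.
\begin{itemize}
\item[a)] If $\dim X\ge2$, then \eqref{rough} holds if and only if there is one operator $U$ of the form \eqref{std} such that $T(f)\approx U(f)$ for every $f$ (Theorem \ref{t1}). In particular, all order isomorphisms of convex functions modulo bounded perturbations come from affine maps (Corollary \ref{quot}).
\item[b)] This fails when $\dim X=1$ (Example \ref{ex1}).
\item[c)] If the constants in the two implications of \eqref{rough} are fixed numbers $\eps$ and $\delta$, then in every dimension $U$ can be chosen so that the error is at most $\eps+\tau\delta$ (Theorem \ref{t2}). Neither coefficient can be lowered (Example \ref{ex2}). The case $\eps=\delta=0$ contains \cite[Theorem 1]{IRS}.
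\end{itemize}
The order reversing counterparts are given in Section \ref{s3}.

Our first step, which recovers the affine change of variable, follows the usual pattern. One recognizes extremal functions by the comparability of their majorants or minorants and applies the fundamental theorem of affine geometry, as in \cite{AM,AFM,IRS}. In the exact theory one then concludes by writing a convex function as a supremum of affine ones. Under \eqref{rough} this is of no use, because each affine minorant carries its own uncontrolled error. The bulk of our proof takes the place of that step. We show that a sequence along which the error is unbounded can be moved, by operations that respect \eqref{rough}, to a bounded planar configuration. That configuration is then excluded by a diagonal argument of the gliding hump type.

\section{The order preserving case}\label{s2}

Throughout, $X$ and $Y$ are nonzero real Hausdorff locally convex spaces. The dual $X^*$ always carries the weak$^*$ topology, so that its own dual is $X$. By the Fenchel--Moreau theorem, the conjugation $f\mapsto f^*$ is an order reversing bijection from $\C(X)$ onto $\C(X^*)$. It reverses $\preceq$ as well. We write $\dom f$ for the set where $f$ is finite, and $\iota_K$ for the function equal to $0$ on $K$ and to $+\infty$ elsewhere, with $\iota_x=\iota_{\{x\}}$. The set of continuous affine functions on $X$ is denoted by $\A$, and the linear part of $h\in\A$ is called its slope. Note that $h\preceq f$ if and only if the slope of $h$ belongs to $\dom f^*$.

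It is convenient to work with relations instead of operators, since the hypothesis then becomes symmetric.

\begin{Def}\label{d1}
\begin{itemize}
\item[i)] An operator $U:\C(X)\to\C(Y)$ is \emph{standard} if it is given by \eqref{std} with $\tau>0$, $c\in X$, $w\in Y^*$, $\beta\in\re$, and a linear bijection $E:Y\to X$ which is a homeomorphism for the weak topologies.
\item[ii)] A set $R\subset\C(X)\times\C(Y)$ is a \emph{rough correspondence} if it projects onto both factors and, for all $(f,F),(g,G)\in R$,
\[
f\le g\ \Longrightarrow\ F\preceq G,\qquad\qquad F\le G\ \Longrightarrow\ f\preceq g .
\]
\item[iii)] An operator $T:\C(X)\to\C(Y)$ is \emph{roughly order preserving} if its graph is a rough correspondence, i.e., if $T$ is onto and satisfies \eqref{rough}.
\end{itemize}
\end{Def}

For Banach spaces, the condition on $E$ just says that $E$ is a continuous isomorphism. A standard operator is a bijection which preserves $\le$ and $\preceq$ in both directions. If $R$ is a rough correspondence, then so are
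\[
R^{-1}=\{(F,f):(f,F)\in R\}\qquad\text{and}\qquad R^*=\{(F^*,f^*):(f,F)\in R\}.
\]
Our goal is to show that, when $\dim X\ge 2$, there is a standard $U$ with $F\approx U(f)$ for all $(f,F)\in R$. The candidate for $U$ is read off from the domains.

\begin{Prop}\label{p1}
For every rough correspondence $R$ there are bijections $\phi:X\to Y$ and $\psi:X^*\to Y^*$ such that
\[
\dom F=\phi(\dom f),\qquad \dom F^*=\psi(\dom f^*)\qquad\text{for all }(f,F)\in R.
\]
They map segments onto segments, and they are affine if $\dim X\ge2$.
\end{Prop}

\begin{proof}
Suppose first that $(f,F)\in R$ and $\dom f=\{x\}$. Given $y,y'\in\dom F$, choose pairs $(g,\iota_y+F(y))$ and $(g',\iota_{y'}+F(y'))$ in $R$. Then $f\preceq g$ and $f\preceq g'$, so $g$ and $g'$ both have domain $\{x\}$ and are therefore comparable. Hence $\iota_y\preceq\iota_{y'}$ or $\iota_{y'}\preceq\iota_y$, which gives $y=y'$. Thus $\dom F$ is a single point. Since any two functions with domain $\{x\}$ are comparable, this point depends only on $x$; call it $\phi(x)$. The same construction for $R^{-1}$ produces the inverse of $\phi$.

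Now take any $(f,F)\in R$ and $x\in\dom f$. From $f\le\iota_x+f(x)$ we get $F\preceq\iota_{\phi(x)}$. So $\phi(\dom f)\subset\dom F$, and equality follows by symmetry. Applying this to $R^*$ yields $\psi$.

Every segment is a domain and every domain is convex. Hence $\phi([x,x'])\supset[\phi(x),\phi(x')]$, and the same inclusion for $\phi^{-1}$ gives equality. The argument for $\psi$ is identical. Finally, by the fundamental theorem of affine geometry, a bijection between real vector spaces of dimension at least two which maps segments onto segments is affine (see \cite[Section 2]{IRS} for the infinite dimensional form).
\end{proof}

We call $R$ \emph{normalized} if $Y=X$ and both $\phi$ and $\psi$ are the identity. In that case $R^{-1}$ and $R^*$ are normalized too.

\begin{Prop}\label{p2}
If $\phi$ and $\psi$ are affine, then there is a standard operator $U$ such that the rough correspondence $\{(f,U^{-1}(F)):(f,F)\in R\}$ is normalized.
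\end{Prop}

\begin{proof}
Write $\phi(x)=Ax+y_0$ and $\psi(u)=Bu+w$, with $A$ and $B$ linear. Fix $u\ne0$ in $X^*$, let $f=\iota_K$ with $K=\{x:\langle u,x\rangle\le0\}$, and take $(f,F)\in R$. Since $\dom f^*=\{ru:r\ge0\}$, the function $F$ is a supremum of affine functions with slopes $w+rBu$, $r\ge0$. So, if $\langle Bu,Ax\rangle\le0$, then
\[
F(y_0+Ax)\le F(y_0)+\langle w,Ax\rangle<\infty ,
\]
and therefore $\langle u,x\rangle\le0$. It follows that the functional $(Bu)\circ A$ is a positive multiple of $u$. A linear map for which every nonzero vector is an eigenvector is scalar. Hence there is $\tau>0$ such that $\langle Bu,Ax\rangle=\tau\langle u,x\rangle$ for all $u$ and $x$. As $B$ is a bijection, $A$ is a homeomorphism for the weak topologies. The standard operator $U(f)(y)=\tau f(\phi^{-1}(y))+\langle w,y\rangle$ acts by $\phi$ on domains and by $\psi$ on slopes, so it has the required property.
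\end{proof}

From here until Theorem \ref{t1}, we assume that $\dim X\ge2$ and that $R$ is a normalized rough correspondence. For $h\in\A$ and $p=(x,t)\in X\times\re$ we put
\[
[h,p]=h(x)-t .
\]

\begin{Def}\label{d2}
For nonempty sets $H\subset\A$ and $P\subset X\times\re$, we write $H\lhd P$ if there are $(f,F)\in R$ and $C\in\re$ such that $h\le F+C$ for all $h\in H$, and $f(x)\le t+C$ for all $(x,t)\in P$.
\end{Def}

We will show that $H\lhd P$ forces $[h,p]$ to be bounded above on $H\times P$. The following rules are all that we need to know about $R$.

\begin{Prop}\label{rules}
\begin{itemize}
\item[i)] The relation $H\lhd P$ persists when $H$ or $P$ is replaced by a nonempty subset, and when $P$ is replaced by its convex hull.
\item[ii)] Suppose that $P$ lies above the graph of some element of $\A$, as is the case whenever $H\lhd P$ for some $H$. Then there are $G_1\le G_2\le\cdots$ in $\C(X)$, finite on the projection of $P$ to $X$, such that $H\lhd P$ if and only if $\sup H\le G_j$ for some $j$. We call $(G_j)$ a \emph{scale} for $P$.
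\item[iii)] If $H\lhd P$ and $H'\lhd P$, then $H\cup H'\lhd P$. If $H\lhd P$ and $H\lhd P'$, then $H\lhd P\cup P'$.
\item[iv)] If $[h,p]\le0$ on $H\times P$, and $H$ or $P$ is a singleton, then $H\lhd P$.
\item[v)] If $H\lhd P$, and for each $h'\in H'$ there is $h\in H$ such that $[h',p]\le[h,p]$ for all $p\in P$, then $H'\lhd P$.
\item[vi)] If $H\lhd P$, and for each $p'\in P'$ there is $p\in P$ such that $[h,p']\le[h,p]$ for all $h\in H$, then $H\lhd P'$.
\end{itemize}
\end{Prop}

\begin{proof}
Item (i) is clear. For (ii), let $f$ be the largest element of $\C(X)$ whose epigraph contains $P$, and choose $(f+j,F_j)\in R$ for $j\ge1$. Since $F_j\preceq F_{j+1}$, we can add constants to the $F_j$ so as to obtain functions $G_j$ with $G_j+1\le G_{j+1}$. By normalization, $\dom G_j=\dom f$ and $\dom G_j^*=\dom f^*$. If $\sup H\le G_j$, then the pair $(f+j,F_j)$ shows that $H\lhd P$. Conversely, let $H\lhd P$ be witnessed by $(g,G)\in R$ and $C$. Then $g-C\le f$, so $G\preceq F_j$ for an integer $j\ge\max\{C,1\}$. Hence $\sup H\le G+C\le G_i$ for all large $i$.

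The first half of (iii) follows from (ii). If $H=\{h\}$ in (iv), then $h\le f$. So the slope of $h$ lies in $\dom G_1^*$, and $h\le G_j$ for large $j$. In (v), the closed convex set $K=\{h'\le h\}$ contains the projection of $P$. By maximality $f=f+\iota_K$, so $\dom G_j\subset K$, and $h\le G_j$ implies $h'\le G_j$.

The remaining assertions follow by duality. Regard $h=\langle u,\cdot\rangle-s$ as the point $(u,s)\in X^*\times\re$, and $p=(x,t)$ as the affine function $\langle\cdot,x\rangle-t$ on $X^*$. This does not change the number $[h,p]$. Moreover, $h\le F+C$ means $F^*(u)\le s+C$, and $f(x)\le t+C$ means $p\le f^*+C$. So $H\lhd P$ holds for $R$ exactly when $P\lhd H$ holds for $R^*$.
\end{proof}

In the sequel, rules (i)--(vi) are the items of Proposition \ref{rules}. By \emph{coordinates} we mean linearly independent $a,b\in X^*$, together with $e_a,e_b\in X$ such that $a(e_a)=b(e_b)=1$ and $a(e_b)=b(e_a)=0$. We write $(r,s;t)$ for the point $(re_a+se_b,t)$ of $X\times\re$.

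\begin{Cor}\label{onevar}
If every $h\in H$ is a function of $b$ alone, and $[h,p]\le0$ on $H\times P$, then $H\lhd P$.
\end{Cor}

\begin{proof}
For $p=(x,t)\in P$ put $\hat p=(t,b(x);t)$, and let $\hat P$ be the set of these points. Then $[h,\hat p]=[h,p]\le0=[a,\hat p]$ for all $h\in H$. Rule (iv) gives $\{a\}\lhd\hat P$, rule (v) gives $H\lhd\hat P$, and rule (vi) gives $H\lhd P$.
\end{proof}

Call a sequence $(h_n,p_n)$ \emph{divergent} if $\{h_n\}_n\lhd\{p_n\}_n$ and $[h_n,p_n]\to+\infty$. Subsequences of a divergent sequence are divergent. We write $p_n=(x_n,t_n)$. The next three lemmas bring a hypothetical divergent sequence into successively simpler forms.

\begin{Lem}\label{l1}
If there is a divergent sequence, then there is one whose points $x_n$ lie in a closed hyperplane.
\end{Lem}

\begin{proof}
Fix coordinates and put $a_n=a(x_n)$, $b_n=b(x_n)$. Passing to a subsequence, we may assume that $(a_n)$ is constant, in which case we are done, or strictly monotone. Changing the sign of $a$ if necessary, let it be increasing. Apply Ramsey's theorem to triples of the planar points $(a_n,b_n)$, as in the Erd\H os--Szekeres argument on cups and caps. Along a further subsequence, the slopes
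\[
\sigma_n=\frac{b_{n+1}-b_n}{a_{n+1}-a_n}
\]
are constant or strictly monotone. If they are constant we are done again. Otherwise, changing the sign of $b$ if necessary, we may take them increasing.

Then $\nu_n=\sigma_n(a-a_n)-(b-b_n)$ vanishes at $x_n$ and is nonpositive at every $x_m$. By rule (v), the functions $h_n'=h_n+\lambda_n\nu_n$ form a divergent sequence with the $p_n$, for any $\lambda_n\ge0$. Put
\[
d_n=-(a_n-a_1+1)\Big(e_a+\frac{\sigma_n+\sigma_{n+1}}2\,e_b\Big).
\]
The slope $\sigma_ma-b$ of $\nu_m$ is positive at $d_n$ for $m=n$, and negative at $d_n$ for $m>n$. So we can choose $\lambda_1,\lambda_2,\dots$ in turn, each so large that the slopes $u_n$ of the $h_n'$ satisfy
\[
u_m(d_n)\le u_n(d_n)\quad\text{and}\quad u_n(d_m)\le u_m(d_m)\qquad\text{for }m<n.
\]
Let $p_n'=(x_n+d_n,\,t_n+u_n(d_n))$. Then $[h_m',p_n']\le[h_m',p_n]$ for all $m,n$, with equality when $m=n$. By rule (vi), $(h_n',p_n')$ is divergent, and $a(x_n+d_n)=a_1-1$ for all $n$.
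\end{proof}

\begin{Lem}\label{l2}
If there is a divergent sequence, then in suitable coordinates there is one of the form
\[
h_n=\alpha_n-\gamma_nb,\qquad p_n=(0,\zeta_n;t_n),
\]
where $\zeta_n>0$ decreases to $0$, $\gamma_n>0$ increases, $t_n\to+\infty$, and $[h_n,p_m]\le0$ for $m\ne n$.
\end{Lem}

\begin{proof}
By Lemma \ref{l1} we can choose coordinates so that $b(x_n)$ is a constant $\kappa$. We may assume that $a_n=a(x_n)$ is constant or strictly monotone. If it is constant, add to each $h_n$ a multiple of $a-a_1$ so that its slope vanishes at $e_a$, and then replace $x_n$ by $x_n+ne_a$. Rules (v) and (vi) allow these changes. Thus, up to the sign of $a$, we may assume that $(a_n)$ is strictly increasing.

Next add to each $h_n$ a multiple of $b-\kappa$, so that its slope takes the value $1$ at $e_b$. Put $M_{nm}=[h_n,p_m]$ and $\Delta_n=M_{nn}$. Moving $p_m$ in the direction $(e_b,1)$ changes neither $M_{nm}$ nor $a_m$. So, by rule (vi), the heights $t_m$ can be prescribed at will. We choose $t_n\ge n$ and $\beta_n>0$ so that the functions $k_n=t_n+\Delta_n+\beta_n(a-a_n)$ satisfy
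\begin{equation}\label{dominate}
[k_n,p_m]\le\min\{M_{nm},0\}\qquad\text{for }m\ne n.
\end{equation}
This is done recursively. At stage $n$, a large $t_n$ takes care of $[k_m,p_n]$ for $m<n$, and then a large $\beta_n$ takes care of $[k_n,p_m]$ for $m<n$. Since $[k_n,p_n]=\Delta_n$, rule (v) shows that $(k_n,p_n)$ is divergent.

The $k_n$ depend on $a$ alone. By rule (vi) we may therefore replace $p_n$ by $(a_n,\zeta_n;t_n)$, with arbitrary $\zeta_n$. Put $\gamma_n=\beta_n(a_{n+1}-a_n)/\zeta_n$. Let $\zeta_n>0$ decrease to $0$ so fast that $\gamma_n$ increases and
\[
\gamma_n(\zeta_n-\zeta_m)\le\beta_n(a_m-a_n)\qquad\text{for }m<n.
\]
For $m>n$ this inequality is automatic, since its left side is at most $\gamma_n\zeta_n=\beta_n(a_{n+1}-a_n)$. By rule (v) we may replace $k_n$ by $t_n+\Delta_n-\gamma_n(b-\zeta_n)$, and \eqref{dominate} persists. These functions depend on $b$ alone, so rule (vi) lets us set the first coordinate of each $p_n$ equal to $0$.
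\end{proof}

In Lemma \ref{l2}, the numbers $[h_n,p_n]$ may be very small compared with the heights $t_n$. The main point of the next proof is to lower the heights while keeping these numbers unchanged.

\begin{Lem}\label{l3}
If there is a divergent sequence, then in suitable coordinates there is one with $p_n=(a_n,b_n;1)$, where $a_n,b_n>0$, $a_n\to0$ and $b_n/a_n\to0$.
\end{Lem}

\begin{proof}
Start from the sequence of Lemma \ref{l2}, and put $\Delta_n=[h_n,p_n]$, so that $\alpha_n=t_n+\Delta_n+\gamma_n\zeta_n$. Pass to a subsequence such that, with $s_1=1$ and $s_n=\alpha_{n-1}$ for $n\ge2$,
\[
t_n\ge s_n,\qquad \Delta_n\ge ns_n .
\]
Then $\alpha_n>t_n\ge s_n$, so $s_n$ increases, and it tends to $+\infty$. Define
\[
\xi_n=\zeta_n+\frac{t_n-s_n}{\gamma_n},\qquad q_n=(0,\xi_n;s_n).
\]
We have $[h_m,q_n]=[h_m,p_n]+(t_n-s_n)(1-\gamma_m/\gamma_n)$. Therefore $[h_n,q_n]=\Delta_n$, and
\begin{equation}\label{slide}
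[h_m,q_n]\le[h_m,p_n]\quad(m\ge n),\qquad\qquad [h_m,q_n]\le[h_m,p_n]+t_n\quad(m<n).
\end{equation}
For $m<n$ we also have $[h_m,q_n]\le\alpha_m-s_n\le0$. Together with \eqref{slide}, this gives
\begin{equation}\label{offdiag}
[h_m,q_n]\le0\qquad\text{for }m\ne n.
\end{equation}
Moreover $\xi_n\to0$. Indeed, $\alpha_n-\gamma_n\zeta_{n-1}\le t_{n-1}<s_n<\alpha_n-\gamma_n\xi_n$, so $0<\xi_n<\zeta_{n-1}$.

Let $Q_n=(nt_n,\xi_n;s_n)$, and let $(G_j)$ be a scale for $\{Q_n\}_n$. We claim that for some $j$ the inequality $h_n\le G_j$ holds for infinitely many $n$.

Suppose not. Then we can choose recursively $n_1<n_2<\cdots$ and $\eps_j>0$ such that
\[
\ell_j:=h_{n_j}-\eps_ja\not\le G_j,\qquad\qquad \eps_in_j\ge1\quad\text{for }i<j.
\]
Namely, take $n_j$ large with $h_{n_j}\not\le G_j$, and then take $\eps_j$ small. As $a$ vanishes at the points $p_n$, rule (v) gives $\{\ell_j\}_j\lhd\{p_{n_j}\}_j$. By \eqref{slide}, for all $i$ and $j$,
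\[
[\ell_i,Q_{n_j}]=[h_{n_i},q_{n_j}]-\eps_in_jt_{n_j}\le[h_{n_i},p_{n_j}]=[\ell_i,p_{n_j}].
\]
So rule (vi) gives $\{\ell_j\}_j\lhd\{Q_{n_j}\}_j$. Let $P'$ be the set of the points $Q_n$ with $n\notin\{n_1,n_2,\dots\}$. If $P'$ is nonempty, then $\{h_{n_j}\}_j\lhd P'$ by \eqref{offdiag} and Corollary \ref{onevar}. Since $a>0$ at these points, rule (v) gives $\{\ell_j\}_j\lhd P'$. By rule (iii), $\{\ell_j\}_j\lhd\{Q_n\}_n$. Hence a single $G_i$ majorizes all the $\ell_j$, which contradicts $\ell_i\not\le G_i$. This proves the claim.

Thus $\{h_n\}_{n\in I}\lhd\{Q_n\}_{n\in I}$ for some infinite set $I$. By rule (vi) we may replace $Q_n$ by $(1,\xi_n;s_n)$. By rule (v) we may then replace $h_n$ by $h_n'=\alpha_na-\gamma_nb$. Rule (iv) gives $\{h_n'\}_{n\in I}\lhd\{(0,0;0)\}$. Rules (iii) and (i) now yield
\[
\{h_n'\}_{n\in I}\lhd\{p_n'\}_{n\in I},\qquad\text{where }p_n'=(1/s_n,\ \xi_n/s_n;\ 1).
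\]
Finally, $[h_n',p_n']=\Delta_n/s_n\ge n$.
\end{proof}

\begin{Prop}\label{key}
There is no divergent sequence.
\end{Prop}

\begin{proof}
Otherwise there is one as in Lemma \ref{l3}, with $p_n=(x_n,1)$, $x_n=a_ne_a+b_ne_b$ and $h_n(x_n)\to+\infty$. Put $\rho_n=b_n/a_n$. Passing to a subsequence, assume that $a_{n+1}\le a_n/4$ and $\rho_{n+1}\le\rho_n/2$. Then the affine function $\nu_n=2\rho_na-b-b_n$ satisfies
\begin{equation}\label{expose}
\nu_n(x_n)=0,\qquad \nu_n(x_m)\le-b_n/2\quad\text{for }m\ne n.
\end{equation}
Let $(G_j)$ be a scale for $\{p_n\}_n$. The idea is to transfer a large value from a late point $x_{N_j}$ to an earlier point $x_{n_j}$, where it will exceed $G_j$.

We choose indices $n_1<N_1<n_2<N_2<\cdots$ as follows, starting with $n_1=1$. Given $n_j$, take $N_j>n_j$ such that
\begin{equation}\label{large}
\eta_j:=h_{N_j}(x_{N_j})>2G_j(x_{n_j}).
\end{equation}
Put $y_j=2x_{n_j}-x_{N_j}$. Let $\mu_j=\sigma_ja-b-c_j$ be the affine function of this form which vanishes at $x_{N_j}$ and $x_{n_j}$, and hence at $y_j$. From $a_{N_j}\le a_{n_j}/4$ and $0<\rho_{N_j}<\rho_{n_j}$ we get
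\[
\rho_{n_j}<\sigma_j<\tfrac43\rho_{n_j},\qquad c_j=(\sigma_j-\rho_{N_j})a_{N_j}>0,\qquad 0<a(y_j)<2a_{n_j},\qquad b(y_j)\ge\rho_{n_j}a(y_j).
\]
Now take $n_{j+1}>N_j$ so large that $2\sigma_ja_{n_{j+1}}\le c_j/2$.

With these choices,
\begin{equation}\label{edge}
\mu_j\le-c_j/2\quad\text{at $x_{N_i}$ and at $y_i$, for all }i\ne j.
\end{equation}
Indeed, for $i<j$ both points satisfy $a>0$ and $b/a\ge2\rho_{n_j}>\sigma_j$. For $i>j$ both satisfy $a\le2a_{n_{j+1}}$ and $b>0$.

Let $\chi_j$ be the affine function of $a$ which equals $\eta_j$ at $x_{N_j}$ and $0$ at $y_j$. All the points under consideration lie in a bounded subset of the plane spanned by $e_a$ and $e_b$. So, by \eqref{edge}, if $\lambda_j$ is large enough then $\ell_j=\chi_j+\lambda_j\mu_j$ satisfies
\[
\ell_j(x_{N_i})\le h_{N_j}(x_{N_i})\quad\text{and}\quad\ell_j(y_i)\le0\qquad\text{for all }i .
\]
The first inequality and rule (v) give $\{\ell_j\}_j\lhd\{p_{N_i}\}_i$. By rule (iv) we have $\{0\}\lhd\{(y_i,1)\}_i$, so the second inequality and rule (v) give $\{\ell_j\}_j\lhd\{(y_i,1)\}_i$. The midpoint of $p_{N_i}$ and $(y_i,1)$ is $p_{n_i}$. By rules (iii) and (i),
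\[
\{\ell_j\}_j\lhd\{p_{n_i}\}_i,\qquad\text{and also}\qquad \ell_j(x_{n_j})=\eta_j/2 .
\]

Finally, let $\ell_j'=\eta_j/2+\lambda_j'\nu_{n_j}$. It agrees with $\ell_j$ at $x_{n_j}$. By \eqref{expose}, for large $\lambda_j'$ it is at most $\min\{\ell_j,0\}$ at every other $x_n$. Comparison with $\ell_j$ gives $\{\ell_j'\}_j\lhd\{p_{n_i}\}_i$. Comparison with the zero function gives $\{\ell_j'\}_j\lhd\{p_n:n\ne n_1,n_2,\dots\}$. Hence $\{\ell_j'\}_j\lhd\{p_n\}_n$, and a single $G_i$ majorizes all the $\ell_j'$. But $\ell_i'(x_{n_i})=\eta_i/2>G_i(x_{n_i})$ by \eqref{large}, a contradiction.
\end{proof}

We can now prove our main result.

\begin{Thm}\label{t1}
Let $X,Y$ be Hausdorff locally convex spaces with $\dim X\ge2$. For every rough correspondence $R\subset\C(X)\times\C(Y)$ there is a standard operator $U$, unique up to the constant $\beta$, such that $F\approx U(f)$ for all $(f,F)\in R$.

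In particular, a surjective operator $T:\C(X)\to\C(Y)$ satisfies \eqref{rough} if and only if there are $\tau>0$, $c\in X$, $w\in Y^*$ and a linear homeomorphism $E:Y\to X$ for the weak topologies such that
\[
T(f)\approx\tau f(E\,\cdot\,+c)+\langle w,\cdot\rangle\qquad\text{for all }f\in\C(X).
\]
\end{Thm}

\begin{proof}
By Propositions \ref{p1} and \ref{p2} we may assume that $R$ is normalized. Take $(f,F)\in R$. Let $H$ be the set of continuous affine minorants of $F$, and let $P$ be the epigraph of $f$. Then $H\lhd P$. If $[h,p]$ were unbounded above on $H\times P$, there would be a divergent sequence. So Proposition \ref{key} gives $C$ such that $h\le f+C$ for all $h\in H$, that is, $F\le f+C$. The same argument for $R^{-1}$ gives $f\preceq F$.

The parameters $E$ and $c$ are determined by $\phi$, and then $\tau$ and $w$ are determined by $\psi$. This proves uniqueness. Conversely, if $T(f)\approx U(f)$ for all $f$, then $f\preceq g$ is equivalent to $T(f)\preceq T(g)$, and \eqref{rough} follows.
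\end{proof}

The error in Theorem \ref{t1} need not be uniform in $f$. For instance, one can take $T(f)=f+\kappa(f)$, where $\kappa$ is any real function on $\C(X)$ which is unchanged when a constant is added to $f$.

The relation $\preceq$ induces a partial order on the quotient $\C(X)/\!\approx$, and the theorem describes the isomorphisms of this ordered set.

\begin{Cor}\label{quot}
If $\dim X\ge2$, then every order isomorphism from $\C(X)/\!\approx$ onto $\C(Y)/\!\approx$ is induced by a standard operator.
\end{Cor}

\begin{proof}
The pairs $(f,F)$ such that the isomorphism sends the class of $f$ to the class of $F$ form a rough correspondence.
\end{proof}

The restriction on the dimension is necessary in both statements.

\begin{Ex}\label{ex1}
For $f\in\C(\re)$, let $c_f=f(0)$ if this value is finite, and $c_f=0$ otherwise. Define
\[
T(f)(x)=\begin{cases}f(x)&\text{if }x\le0,\\ 2f(x/2)-c_f&\text{if }x>0.\end{cases}
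\]
If $f(0)$ is finite, then $T(f)$ has the same value and one-sided derivatives at $0$ as $f$. If not, $\dom f$ lies on one side of $0$. In both cases $T(f)\in\C(\re)$. The operator $T$ is a bijection, whose inverse is given by the same formula with $1/2$ in place of $2$ and $-c_f/2$ in place of $c_f$. Clearly $f\preceq g$ if and only if $T(f)\preceq T(g)$. However, $\phi(x)=\max\{x,2x\}$ is not affine, so no standard $U$ satisfies $T(f)\approx U(f)$ for all $f$.
\end{Ex}

We turn to uniform errors. Let $\eps,\delta\ge0$, and consider surjective operators $T:\C(X)\to\C(Y)$ such that
\begin{equation}\label{unif}
f\le g\ \Longrightarrow\ T(f)\le T(g)+\eps,\qquad\qquad T(f)\le T(g)\ \Longrightarrow\ f\le g+\delta .
\end{equation}
Now the behavior seen in Example \ref{ex1} cannot occur.

\begin{Prop}\label{dimone}
If $T$ is onto and satisfies \eqref{unif}, then $\phi$ and $\psi$ are affine, whatever the dimension of $X$.
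\end{Prop}

\begin{proof}
The operator $f^*\mapsto T(f)^*$ also satisfies \eqref{unif}, so it suffices to treat $\phi$. Write $T(\iota_x+t)=\iota_{\phi(x)}+\theta_x(t)$. The function $\theta_x$ maps $\re$ onto $\re$, and $\theta_x(t)\le\theta_x(t')+\eps$ for $t\le t'$. Hence $\theta_x(t)\to+\infty$ as $t\to+\infty$.

Let $x_1\ne x_2$ and $x_0=\mu_1x_1+\mu_2x_2$, with positive weights of sum $1$. By Proposition \ref{p1}, $\phi(x_0)=\lambda_1\phi(x_1)+\lambda_2\phi(x_2)$, again with positive weights of sum $1$. Put $\theta_i=\theta_{x_i}$ and $\eta=\delta+1$. For all $t_1,t_2$, with $\bar t=\mu_1t_1+\mu_2t_2$ and $\Theta=\lambda_1\theta_1(t_1)+\lambda_2\theta_2(t_2)$, we claim that
\begin{equation}\label{jensen}
\theta_0(\bar t-\eta)-\eps\le\Theta\le\theta_0(\bar t+\eta)+\eps .
\end{equation}
For the right inequality, take $k$ such that $T(k)$ is affine on $[\phi(x_1),\phi(x_2)]$, with end values $\theta_i(t_i)$, and infinite elsewhere. Then $k(x_i)\le t_i+\delta$, so $k\le\iota_{x_0}+\bar t+\eta$, and \eqref{unif} applies. For the left inequality, let $k$ be affine on $[x_1,x_2]$, with end values $t_i$, and infinite elsewhere. By \eqref{unif} and convexity, $T(k)(\phi(x_0))\le\Theta+\eps$. On the other hand $T(k)(\phi(x_0))>\theta_0(\bar t-\eta)$, because $k(x_0)>\bar t-\eta+\delta$.

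For $r>0$, apply \eqref{jensen} to the pairs $(t_1+r/\mu_1,\,t_2)$ and $(t_1,\,t_2+(r+2\eta)/\mu_2)$. We obtain
\[
\lambda_1\big(\theta_1(t_1+r/\mu_1)-\theta_1(t_1)\big)\le\lambda_2\big(\theta_2(t_2+(r+2\eta)/\mu_2)-\theta_2(t_2)\big)+2\eps .
\]
So the supremum $m(r)$ of the left side over $t_1$ is finite, and it tends to $+\infty$ with $r$. Summing increments and using the almost monotonicity of the $\theta_i$, we get
\[
\frac{\lambda_1}{\mu_1}\limsup_{t\to+\infty}\frac{\theta_1(t)}t\le\frac{m(r)}r,\qquad\qquad
\frac{\lambda_2}{\mu_2}\liminf_{t\to+\infty}\frac{\theta_2(t)}t\ge\frac{m(r)-2\eps}{r+2\eta}.
\]
Let $r\to\infty$, and exchange the indices. It follows that $\omega(x)=\lim_{t\to+\infty}\theta_x(t)/t$ exists in $(0,\infty)$ for every $x$, and that $\lambda_1\omega(x_1)/\mu_1=\lambda_2\omega(x_2)/\mu_2$. By \eqref{jensen} with $t_1=t_2\to+\infty$, we have $\omega(x_0)=\lambda_1\omega(x_1)+\lambda_2\omega(x_2)$, which equals this common value. Thus $\lambda_i=\mu_i\omega(x_0)/\omega(x_i)$. Adding these two identities shows that $1/\omega$ is affine. Being positive on all of $X$, it is constant, and so $\lambda_i=\mu_i$.
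\end{proof}

\begin{Thm}\label{t2}
Let $X,Y$ be nonzero Hausdorff locally convex spaces, and let $T:\C(X)\to\C(Y)$ be a surjective operator satisfying \eqref{unif}. Then there is a standard operator $U$, with factor $\tau$ as in \eqref{std}, such that
\[
U(f)-(\eps+\tau\delta)\le T(f)\le U(f)+(\eps+\tau\delta)\qquad\text{for all }f\in\C(X).
\]
\end{Thm}

\begin{proof}
Take $U$ from Propositions \ref{dimone} and \ref{p2}. The operator $U^{-1}T$ satisfies \eqref{unif} with $\eps/\tau$ in place of $\eps$. So we may assume that the graph of $T$ is normalized and that $\tau=1$. Put $D(f,x)=T(f)(x)-f(x)$ for $x\in\dom f$. It suffices to show that any two values of $D$ differ by at most $2(\eps+\delta)$, since we can then take $\beta=(\inf D+\sup D)/2$.

For $p=(x,t)$ write $D(p)=D(\iota_x+t,x)$. For $h\in\A$ write $D(h)$ for the constant $T(h)-h$. Consider $p=(x,t)$ and $p'=(x',t')$ with $x\ne x'$, and let $\eta>\delta$. Choose $h\in\A$ with $[h,p']=0$ and $[h,p]=\eta$. The first implication in \eqref{unif} gives $D(h)\le D(p')+\eps$. The second gives $T(h)\not\le T(\iota_x+t)$, that is, $D(p)<D(h)+\eta$. Therefore
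\begin{equation}\label{points}
D(p)\le D(p')+\eps+\delta .
\end{equation}

Now let $x\in\dom f$ and $x'\in\dom g$. With $p=(x,f(x))$, we have $D(f,x)\le D(p)+\eps$. By surjectivity there is $p'=(x',t')$ such that $T(\iota_{x'}+t')=\iota_{x'}+T(g)(x')$. Then $g(x')\le t'+\delta$, so $D(p')\le D(g,x')+\delta$. If $x\ne x'$, these inequalities and \eqref{points} give
\[
D(f,x)\le D(g,x')+2(\eps+\delta).
\]
Suppose that $x=x'$. If $\dom f$ or $\dom g$ contains another point, we pass to the limit along a segment, because elements of $\C(X)$ are continuous on closed segments in their domains. If both domains equal $\{x\}$, we apply \eqref{points} twice, through a point lying over some $x''\ne x$.
\end{proof}

\begin{Ex}\label{ex2}
Let $r^\pm=\max\{\pm r,0\}$ for $r\in[-\infty,+\infty]$. Given $\delta>0$, define
\[
T(f)=f+\kappa(f),\qquad \kappa(f)=\delta\min\{1,(\inf f)^+\}-\delta\min\{1,(\sup f)^-\}.
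\]
Since $\kappa$ is nondecreasing, $T$ preserves the order. It is a bijection, because $t\mapsto t+\kappa(f+t)$ is a homeomorphism of $\re$ for each $f$. If $\kappa(g)-\kappa(f)>\delta$, then $\sup f<0<\inf g$, so that $f\le g$. Hence $T$ satisfies \eqref{unif} with $\eps=0$. A standard operator within bounded distance of $T$ has the form $f\mapsto f+\beta$. As $T$ sends the constants $\pm1$ to $\pm(1+\delta)$, the error is at least $\delta$. Similarly, $T^{-1}$ satisfies \eqref{unif} with the two constants exchanged, and has the same error.
\end{Ex}

Thus the bound $\eps+\tau\delta$ is attained when $\eps=0$ and when $\delta=0$, in every space, and neither coefficient can be reduced. We do not know whether it is also attained when both constants are positive.

\section{The order reversing case}\label{s3}

Since the spaces in Section \ref{s2} were allowed to be different, and to carry weak$^*$ topologies, we can treat order reversing operators with any co-domain $\C(Y)$.

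\begin{Def}\label{d3}
An operator $S:\C(X)\to\C(Y)$ is \emph{roughly order reversing} if it is onto and
\[
f\le g\ \Longrightarrow\ S(g)\preceq S(f),\qquad\qquad S(g)\le S(f)\ \Longrightarrow\ f\preceq g .
\]
\end{Def}

\begin{Thm}\label{t3}
Let $X,Y$ be nonzero Hausdorff locally convex spaces, and let $S:\C(X)\to\C(Y)$ be onto. Consider operators of the form
\[
V(f)(y)=\tau f^*(Ey+v)+\langle w,y\rangle+\beta,
\]
where $\tau>0$, $v\in X^*$, $w\in Y^*$, $\beta\in\re$, and $E$ is a linear homeomorphism from $Y$, with its weak topology, onto $X^*$, with its weak$^*$ topology.
\begin{itemize}
\item[i)] If $\dim X\ge2$, then $S$ is roughly order reversing if and only if there is such a $V$ with $S(f)\approx V(f)$ for all $f$.
\item[ii)] Suppose that $f\le g$ implies $S(g)\le S(f)+\eps$, and that $S(g)\le S(f)$ implies $f\le g+\delta$. Then, in any dimension, there is such a $V$ with
\[
V(f)-(\eps+\tau\delta)\le S(f)\le V(f)+(\eps+\tau\delta)\qquad\text{for all }f.
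\]
\end{itemize}
\end{Thm}

\begin{proof}
Define $T:\C(X^*)\to\C(Y)$ by $T(f^*)=S(f)$. For every real $C$, the inequality $f\le g+C$ is equivalent to $g^*\le f^*+C$. So $S$ is roughly order reversing exactly when $T$ is roughly order preserving, and the hypothesis of (ii) is \eqref{unif} for $T$. Apply Theorems \ref{t1} and \ref{t2}.
\end{proof}

When $X$ is a Banach space, $Y$ is $X^*$ with its weak$^*$ topology, and $\eps=\delta=0$, item (ii) is the representation of \cite[Theorem 2]{IRS}. Item (i) shows that the obstruction to exact duality found by Cheng and Luo \cite{CL} cannot be avoided by allowing additive errors, however nonuniform.

\begin{Cor}
Let $X,Y$ be Banach spaces with $\dim X\ge2$. There is a roughly order reversing operator from $\C(X)$ onto $\C(Y)$ if and only if $X$ is reflexive and $Y$ is isomorphic to $X^*$.
\end{Cor}

\begin{proof}
The map $E$ given by Theorem \ref{t3} has a closed graph for the norm topologies. It is therefore an isomorphism of Banach spaces, and hence a homeomorphism for their weak topologies. Thus the weak and weak$^*$ topologies of $X^*$ coincide, and $X$ is reflexive. Conversely, if $X$ is reflexive and $E:Y\to X^*$ is an isomorphism, then $f\mapsto f^*\circ E$ is such an operator.
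\end{proof}

\end{document}
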